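\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Crosscap numbers of (1,1) knots]
{Crosscap numbers of knots in $S^3$ with (1,1) decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez described the $(1,1)$
knots of crosscap number two. We determine the crosscap number of every
$(1,1)$ knot. It is read off from the shortest paths in an explicit graph
of lattice segments, such a path describes a surface realizing it, and it
can be computed in time polynomial in the length of a braid word for the
knot.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

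E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez proved in \cite{RV1}
that a $(1,1)$ knot of crosscap number two is a torus knot, a 2-bridge
knot, a satellite knot, or the boundary $K(t_0^*,t_1^*,R)$ of two Moebius
bands joined by a monotone band. They later showed that this fails for
tunnel number one knots in general \cite{RV2}. On the orientable side, the
$(1,1)$ knots of genus one were described by H. Matsuda \cite{Ma}, and
those of genus two by M. Eudave-Mu\~noz, F. Manjarrez-Guti\'errez and
Ram\'{\i}rez-Losada \cite{EMR}.

Recall that the \emph{crosscap number} $C(K)$ is the least first Betti
number $\beta_1$ of a nonorientable spanning surface for $K$ \cite{Cl};
our spanning surfaces are compact and connected. Within the class of
$(1,1)$ knots it has been determined for torus knots \cite{Te} and for
2-bridge knots \cite{HiT}. For an arbitrary knot it can be found by
enumerating normal surfaces, by work of W. Jaco, J. H. Rubinstein,
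J. Spreer and S. Tillmann \cite{JRST} (see also \cite{BO}). In this paper
we give an exact formula, a minimal surface, and a polynomial time
algorithm for all $(1,1)$ knots and all values of $C(K)$.

We first fix a presentation of $(1,1)$ knots by braids (cf.\ \cite{CK}).
Let $T=\R^2/\Z^2$, $p=(0,0)$, $q=(\frac12,\frac12)$, and let $\kappa$ be
the diagonal segment from $q$ down to $p$. Write
$S^3=H_0\cup (T\times I)\cup H_1$, where horizontal circles are meridians
of the solid torus $H_0$ and vertical circles are meridians of $H_1$. The
group $\pi=\pi_1(T\setminus p,q)$ is free on the horizontal and vertical
loops $x,y$. If a loop $z$ represents $w\in\pi$, let $K(w)$ be the union
of $p\times I$, the graph of $z$, and two copies of $\kappa$ pushed into
$H_0$ and $H_1$. Every $(1,1)$ knot has this form, as one sees by
straightening one strand with a level preserving isotopy.

Let $X$ be the universal cover of $\R^2\setminus\Z^2$, with its flat
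metric. The points added to $X$ by metric completion are its \emph{cusps}.
A cusp $\xi$ lies over a point $[\xi]\in\Z^2$, and the total angle around
it is infinite. A \emph{segment} is a lift of a straight segment which
meets $\Z^2$ exactly in its endpoints. It joins two cusps and has a
primitive \emph{vector} $v$ and a \emph{slope} $\pm v$. A \emph{double
segment} is a pair of consecutive segments making an angle of exactly
$180^\circ$ at their common cusp. For slopes $s,s'$ put
$\Delta(s,s')=|\det(s,s')|$.

Let $\G$ be the graph whose vertices are the cusps $\xi$ and the pairs
$(\xi,s)$ of a cusp and a slope, and whose edges join
\begin{enumerate}
\item[(E1)] $\xi$ to $\xi'$, if these are the ends of a double segment;
\item[(E2)] $\xi$ to $(\xi',s)$, if $\xi,\xi'$ are the ends of a segment
of slope $s$;
\item[(E3)] $(\xi,s)$ to $(\xi',s)$, if $\xi,\xi'$ are the ends of a
double segment of slope $s$;
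\item[(E4)] $(\xi,s)$ to $(\xi,s')$, if $\Delta(s,s')=2$.
\end{enumerate}
Fix a lift of $\kappa$ to $X$, ending at a cusp $\xi_0$, and put
$\xi_1=w\xi_0$. Let $\LL_0$ be the set of cusps reached from $\xi_0$ by
chains of horizontal segments, and $\LL_1$ the set reached from $\xi_1$ by
chains of vertical segments. Put
$$A_0=\LL_0\times\{\pm(1,0)\},\qquad A_1=\LL_1\times\{\pm(0,1)\},$$
and let $d(w)$ be the distance from $A_0$ to $A_1$ in $\G$. A
\emph{geodesic} is a path of length $d(w)$ from $A_0$ to $A_1$. A path
from $A_0$ to $A_1$ is \emph{rigid} if all its edges have type (E2), so
that pairs and cusps alternate along it, its cusp vertices all lie over
one point of $\Z^2$, and successive pairs have distinct slopes.

\begin{thm}\label{thm1}
Let $K=K(w)$ be a nontrivial $(1,1)$ knot. The least first Betti number of
a spanning surface for $K$ is $d(w)-2$, and
$$C(K)=\begin{cases}
d(w)-2 & \text{if some geodesic is not rigid,}\\
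d(w)-1 & \text{if every geodesic is rigid.}
\end{cases}$$
\end{thm}

The proof builds a surface from a geodesic, one band for each edge. For
instance, if $\xi_0$ and $\xi_1$ are joined by a segment with vector
$(4,3)$, then $K$ is a $(4,3)$ torus knot, and the path from $A_0$ through
$\xi_0$, $(\xi_1,\pm(4,3))$, $(\xi_1,\pm(2,1))$, $(\xi_1,\pm(0,1))$
describes a once-punctured Klein bottle spanning it. The case $C(K)=2$ of
Theorem~\ref{thm1} turns the main theorem of \cite{RV1} into a necessary
and sufficient condition (Corollary~\ref{two}).

Since $\G$ is locally infinite, Theorem~\ref{thm1} alone does not compute
$C(K)$. The \emph{size} of a path is the largest absolute value of a
coordinate of the vectors and slopes occurring in it.

\begin{thm}\label{thm2}
Let $w$ be a word of length $L$ in $x^{\pm1},y^{\pm1}$ with $K(w)$
nontrivial. There is a geodesic of size $O(L^3)$, which may be taken
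nonrigid if any geodesic is nonrigid. The number $C(K(w))$ can be computed
in time polynomial in $L$.
\end{thm}

All implied constants in this paper are absolute. The same method gives
Seifert surfaces of least genus, for every value of the genus $g(K)$; the
number $g(K)$ itself can also be obtained from knot Floer homology
\cite{GMM}. Let $Q\in\Z^2$ be the point where the horizontal line through
$[\xi_0]$ meets the vertical line through $[\xi_1]$.

\begin{thm}\label{thm3}
If $K=K(w)$ is nontrivial, then $2g(K)$ is the least number of segments in
a chain from $\LL_0$ to $\LL_1$ each of whose segments projects into a
line through $Q$.
\end{thm}

We do not classify the tunnel number one knots of crosscap number two
which admit no $(1,1)$ decomposition.

As in \cite{HT,FH,RV1}, we study a surface through its intersections with
level surfaces. Instead of listing the possible sequences of saddles, we
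record the number of essential level circles only modulo two; this assigns
a vertex of $\G$ to each level and is the subject of
Section~\ref{levels}. The edges (E4) are the moves used by G. Bredon and
J. Wood for lens spaces \cite{BW}. In Section~\ref{paths} we prove
Theorems~\ref{thm1} and \ref{thm3}, counting saddles in the manner of
D. Bachman and S. Schleimer \cite{BS}. Theorem~\ref{thm2} is proved in
Section~\ref{bounds}.

\section{Level curves}\label{levels}

From now on $K=K(w)$ is nontrivial. Let $h:T\times I\to I$ be the
projection, and put $T_r=h^{-1}(r)$, $V_r=H_0\cup (T\times[0,r])$ and
$W_r=(T\times[r,1])\cup H_1$. We may change $z$ by a homotopy in
$T\setminus p$. Its lift $\tilde z$ to $X$ is taken to start at the
initial point of the fixed lift of $\kappa$.

A \emph{system} at level $r$ is a compact 1-manifold $\Gamma\subset T_r$
with boundary $K\cap T_r$. It consists of circles and one arc $\alpha$,
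which we orient from $z(r)$ to $p$. The lift of $\alpha$ starting at
$\tilde z(r)$ ends at a cusp $\xi(\alpha)$. This cusp is unchanged by
isotopies which fix $p$ and carry the initial point of $\alpha$ along $z$.
A circle is \emph{essential} if it is not contractible in the closed torus
$T_r$. Let $k$ be the number of essential circles of $\Gamma$, and $s$
their common slope if $k>0$. The \emph{state} of $\Gamma$ is the vertex
$\xi(\alpha)$ of $\G$ if $k$ is even, and $(\xi(\alpha),s)$ if $k$ is odd.

Let $F$ be a spanning surface on which $h$ is a Morse function, with
critical points interior to $F$ and at distinct levels. The regular levels
$F\cap T_r$ are systems. They change by isotopy, by births and deaths of
inessential circles, and by a band move at each saddle. Only band moves
can change the state.

\begin{lem}\label{moves}
If a band move changes the state, then all circles involved in it are
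essential and one of the following holds:
\begin{enumerate}
\item[(a)] the band joins the two sides of $\alpha$, and the states are
joined by an edge (E1) or (E3);
\item[(b)] the move splits a circle off $\alpha$ or merges a circle with
$\alpha$, and the states are joined by an edge (E2);
\item[(c)] $k=1$, the band joins the two sides of the essential circle,
and the states are joined by an edge (E4).
\end{enumerate}
In (a) and (b) the segments have the slope of every essential circle
present before or after the move.
\end{lem}

\begin{proof}
A move joining two components is the inverse of a move splitting one. So
we may assume that both ends of the core $\rho$ of the band lie on one
component.

Suppose they lie on $\alpha$ and cut it into
$\alpha_1\alpha_2\alpha_3$. Let $\ell$ be the simple loop
$\rho\alpha_2^{-1}$. If the band is attached to one side of $\alpha$, the
new arc is $\alpha_1\rho\alpha_3$ and a copy of $\ell$ splits off.
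Otherwise the new arc is $\alpha_1\rho\alpha_2^{-1}\rho\alpha_3$. Thus the
new arc is homotopic in $T\setminus p$ to
$\alpha_1\ell^j\alpha_2\alpha_3$, with $j=1$ or $j=2$ respectively.

If $\ell$ bounds a disk in $T$, then either the disk misses $p$ or it
contains $\alpha_3$; in both cases the cusp, and hence the state, is
unchanged. If $\ell$ is essential, it is parallel to all the essential
circles. An isotopy fixing $p$ makes $\ell$ straight and $\alpha_3$ a
short perpendicular to it. A lift of $\ell$ then runs along one side of a
lattice line, so the old and new cusps are the ends of a segment parallel
to $\ell$ if $j=1$, and of a double segment if $j=2$. This gives (b) and
(a).

Suppose the ends of $\rho$ lie on a circle $c$. If $c$ splits into two
circles, these are either both inessential, or one is inessential and the
other homologous to $c$, or they are essential and parallel. In the last
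case $c$ is inessential, being null-homologous modulo two. The state is
unchanged in all three cases. If the band joins the two sides of $c$, then
$c$ is essential and $\rho$ crosses the annulus $T\setminus c$, so $k=1$.
The new circle is homologous to $c+2\ell$ for a loop $\ell$ crossing $c$
once, and (c) holds.
\end{proof}

All these moves can be performed at will. Call a circle \emph{adjacent} to
$\alpha$ if it lies in the boundary of the region of $T$ minus the circles
which contains $\alpha$.

\begin{lem}\label{realize}
Let $\Gamma$ be a system without inessential circles, and let $e$ be a
segment or double segment starting at $\xi(\alpha)$ and parallel to the
circles of $\Gamma$, if any. After an isotopy fixing $p$, a band move
takes $\xi(\alpha)$ to the other end of $e$. For a double segment it is of
type (a). For a segment it is of type (b), and may be chosen either to
create a circle or to absorb any prescribed adjacent circle. If $k=1$,
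every edge (E4) at the state of $\Gamma$ is realized by a move of type
(c).
\end{lem}

\begin{proof}
Shrink $\alpha$ to a short straight segment and make the circles straight.
By turning $\alpha$ about $p$ we can make its lift lie in any direction at
the cusp. If $e$ is a segment, place the lift along $e$. Then use either a
band parallel to $e$ with both ends on one side of $\alpha$, or a short
band from $\alpha$ to the prescribed circle. In each case the new arc
follows $e$. If $e$ is a double segment, place the lift perpendicular to
$e$, on the side where $e$ has its straight angle. Use a band parallel to
$e$ which joins the two sides of $\alpha$, leaving in the direction of $e$
from the end farther from $p$. Finally, if $\Delta(s,s')=2$ then
$s'=s+2\ell$ with $\Delta(s,\ell)=1$, and we use a band following a circle
of class $\ell$ in $T\setminus\alpha$.
\end{proof}

Let $\mu_0\subset T_0$ be a horizontal circle missing $\kappa$. It bounds
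a meridian disk of $H_0$ missing $K$. The cusps of the arcs in
$T_0\setminus\mu_0$ are exactly those of $\LL_0$: such an arc lifts to a
horizontal strip, and conversely we may drag $q$ within
$T_0\setminus\mu_0$ up to any cusp of $\LL_0$ and pull back a short
segment. Each such arc, together with $K\cap H_0$, bounds a
\emph{cancelling disk} in $H_0$ missing the meridian disk. The same holds
for $H_1$ and $\LL_1$. In particular $\LL_0\cap\LL_1=\emptyset$, since
otherwise two cancelling disks and the trace of an isotopy of arcs would
form a disk bounded by $K$.

A system is \emph{low} if $\xi(\alpha)\in\LL_0$ and its essential circles
are horizontal. It is \emph{high} if $\xi(\alpha)\in\LL_1$ and its
essential circles are vertical. No system is both.

\begin{lem}\label{disks}
\begin{enumerate}
\item[(i)] Up to isotopy in $T_r\setminus K$, only one essential circle
bounds a disk in $V_r\setminus K$, and any system disjoint from such a
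circle is low. The analogous statement holds for $W_r$ and high systems.
\item[(ii)] If an essential circle of a regular level $F\cap T_r$ bounds a
disk in the spanning surface $F$, then this level is low or high.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Carrying $T_r$ down along $z$, we may assume $r=0$. Let $c$ be such a
circle, in minimal position with $\mu_0$. Suppose that $c$ meets $\mu_0$.
An outermost subdisk of the disk bounded by $c$ gives an arc of $c$ which
cuts a disk $E$ from the annulus $T_0\setminus\mu_0$, with $\partial E$
bounding a disk in $H_0\setminus K$. So $\partial E$ does not separate $p$
from $q$, and by minimality $E$ contains both. The arcs of $c$ have
equally many ends on the two sides of $\mu_0$, so another arc cuts off a
disk $E'$ at the other side. Then $E'$ is disjoint from $E$ and contains
neither point, contrary to minimality. Hence $c$ misses $\mu_0$. As
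$K\cap H_0$ misses both disks, one of the annuli between $c$ and $\mu_0$
contains neither $p$ nor $q$. Thus $c$ is isotopic to $\mu_0$, and (i)
follows.

(ii) Choose an essential circle $c$ of the level bounding an innermost
disk $F'\subset F$, so that the other circles of $F'\cap T_r$ are
inessential. If they all bound disks in $T_r\setminus\alpha$, then $c$ is
null-homotopic in $V_r\setminus K$ or $W_r\setminus K$, and Dehn's lemma
and (i) apply.

Otherwise some of them bound disks of $T_r$ containing $\alpha$. One which
is innermost in $F'$ is null-homotopic in, say, $V_r\setminus K$. So a
parallel copy of it, disjoint from $F$, bounds a disk $E$ in
$V_r\setminus K$. This disk cuts $V_r$ into a solid torus $V'$ and a ball
$B\supset K\cap V_r$. Put $W'=W_r\cup B$. Apart from $c$, the disk $F'$
meets the torus $\partial V'$ only in contractible circles, so $c$ is
null-homotopic in $V'$ or in $W'\setminus K$. In the first case we finish
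as before.

In the second case $K$ lies in a ball in the solid torus $W'$, so
$$\pi_1(W'\setminus K)\cong\Z*\pi_1(S^3\setminus K).$$
Now $\pi_1(B\setminus K)$ is a free factor of the free group
$\pi_1(V_r\setminus K)$, so it is cyclic and generated by a meridian.
Hence $\pi_1(W'\setminus K)$ is a quotient of $\pi_1(W_r\setminus K)$,
which has rank two. By Grushko's theorem the group of $K$ is cyclic, a
contradiction.
\end{proof}

\section{Surfaces and paths}\label{paths}

We begin with a test for orientability. Call a spanning surface
\emph{paired} if it is the union of a subsurface $R\supset K$ and of
annuli, as follows. The surface $R$ consists of two end disks, the traces
$N_1,\dots,N_{2g}$ of $2g$ moves of type (b), in order of height, and
rectangles joining consecutive traces along $K$. Here $N_i$ includes only
the arc and the circle involved in the move, so it is a rectangle with one
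hole, bounded by a level circle $c_i$. The annuli join the $c_i$ in pairs,
and the oriented boundary of each annulus is zero in $H_1(T\times I)$. Let
$v_i$ be the vector from the cusp below $N_i$ to the cusp above it.

\begin{lem}\label{orient}
A paired surface is orientable iff $v_i+v_j=0$ whenever $c_i$ is joined to
$c_j$.
\end{lem}

\begin{proof}
Orient the planar surface $R$, and orient each $c_i$ as part of
$\partial R$. Since $\partial N_i$ is null-homologous,
$c_i=\varepsilon v_i$ in $H_1(T)$. The sign $\varepsilon$ depends only on
the direction induced on $p\times I$, and not on $i$. As $v_i\neq0$, the
orientation extends over the annulus joining $c_i$ to $c_j$ exactly when
$c_i+c_j=0$.
\end{proof}

\begin{lem}\label{upper}
Each geodesic gives a spanning surface $F$ with $\beta_1(F)=d(w)-2$ which
meets each $H_i$ in a cancelling disk and a meridian disk missing $K$. If
the geodesic is not rigid, $F$ may be taken nonorientable.
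\end{lem}

\begin{proof}
Start at level $0$ with $\mu_0$ and an arc missing it whose cusp is the
first cusp of the geodesic. By Lemma~\ref{realize}, each edge is realized
by an isotopy and one band move, between systems with at most one circle.
The last state lies in $A_1$, so a further isotopy along vertical segments
brings the moving endpoint of the arc to the endpoint of $\tilde z$, and
leaves a vertical circle missing $\kappa$. The moving endpoint has then
traced a loop representing $w$. Cap the trace of these moves at each end
with a cancelling disk and a meridian disk.

The resulting surface $F$ has boundary $K$ and $\chi(F)=3-d(w)$. Moves of
type (c) preserve slopes modulo two, so no circle persists from level $0$
to level $1$. Every circle is therefore joined to the arc by a move of
type (b), and $F$ is connected. Thus $\beta_1(F)=d(w)-2$.

If some edge has type (E1), (E3) or (E4), then $F$ contains a Moebius
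band. Otherwise $F$ is paired: the first and last moves are absorbed into
the end disks, and $c_{2l-1}$ is joined to $c_{2l}$. By
Lemma~\ref{orient}, $F$ is nonorientable unless all cusp vertices lie over
one point.

Suppose they do, and that two successive pairs have the same slope.
Neither pair is an end of the geodesic, since otherwise the other would
also lie in $A_0$ or $A_1$. Let $v_1,\dots,v_4$ be the vectors of the four
edges at these two pairs, so that $v_2=-v_1$. We realize these edges
differently. The first two moves create circles $c_1,c_2$, both of which
are then adjacent to the arc, and the last two absorb them. The third move
may absorb either one, and one of $v_1+v_3$, $v_2+v_3$ is nonzero. For
that choice we get a paired surface with the same Euler characteristic
which is nonorientable.
\end{proof}

For a subsurface $P$ obtained by cutting a surface along disjoint proper
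arcs and circles, put $\iota(P)=\chi(P)-j/2$, where $j$ is the number of
copies of cutting arcs in $\partial P$. The sum of $\iota$ over all the
pieces is the Euler characteristic of the surface.

\begin{lem}\label{lower}
Let $F$ be a spanning surface on which $h$ is a Morse function, as in
Section~\ref{levels}, between a low level and a high level above it. There
is a path from $A_0$ to $A_1$ of length at most $\beta_1(F)+2$ whose
vertices, except perhaps the two ends, are states of levels in this range.
If $F$ is nonorientable and the length equals $\beta_1(F)+2$, the path is
not rigid.
\end{lem}

\begin{proof}
Choose a low level $a$ and a high level $b>a$ such that every regular
level between the first and the last critical level in $(a,b)$ is neither
low nor high. By Lemma~\ref{disks}(ii), no essential circle in these
\emph{middle} levels bounds a disk in $F$.

Suppose there is an essential circle at level $a$. By Lemma~\ref{moves}, a
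move of type (a) or (b) would leave the system low. So would a critical
point which preserves the state, as it cannot produce an essential circle
of a new slope. Hence one of the following occurs.

{\bf Case (A):} \ {\it There is exactly one essential circle at level $a$,
and the first critical point is a move of type (c).} The state at level
$a$ lies in $A_0$, and we take this move as the first edge of the path.

{\bf Case (B):} \ {\it There is no essential circle at level $a$.} The
state is a cusp of $\LL_0$, and we take as first edge a horizontal edge
(E2) joining it to $A_0$.

The same alternatives hold at $b$ and provide the last edge. If $(a,b)$
contains only one critical level, then Case (B) holds at both ends,
because a move of type (c) preserves slopes modulo two. Call a saddle in
$(a,b)$ \emph{counted} if it changes the state and has not been used as
the first or last edge. If there are $n$ counted saddles,
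Lemma~\ref{moves} gives a path of length $n+2$ from $A_0$ to $A_1$. The
circles involved in counted saddles are essential and lie in middle
levels, so none bounds a disk in $F$.

Let $N_1,\dots,N_n$ be the components containing the counted saddles of
the parts of $F$ in thin slabs around their levels. Each has
$\iota(N_i)=-1$. A complementary piece $P$ has $\iota(P)>0$ only if it is
a disk with at most one cutting arc. It cannot have none, since neither
$K$ nor a boundary circle of an $N_i$ bounds a disk in $F$. If it has one,
it contains $K\cap H_0$ or $K\cap H_1$, and $\iota(P)=1/2$. Therefore
$\chi(F)\le 1-n$, that is, $n\le\beta_1(F)$.

Now suppose that $n=\beta_1(F)$ and that the path is rigid. We show that
$F$ is orientable. All edges have type (E2), so Case (B) holds at both
ends, and $N_i$ is the trace of a move of type (b) with circle $c_i$.
Equality forces the complementary pieces to be two end disks, rectangles
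between consecutive $N_i$, and annuli or Moebius bands bounded by the
$c_i$.

Let $P$ be one of these annuli or Moebius bands. It meets $T_a\cup T_b$
only in inessential circles, so $P\cap (T\times[a,b])$ shows that
$\partial P$ is null-homologous in $T\times I$ modulo two. Hence $P$ is an
annulus, say with boundary $c_i\cup c_j$ and $i<j$. The same argument with
integer coefficients shows that its oriented boundary is zero in
$H_1(T\times I)$, so $F$ is paired. It also shows that at each regular
level between $c_i$ and $c_j$ the class of $P\cap T_r$ is $\pm c_i$. Such
a level contains an essential circle with the slope of $c_i$, so
$c_i,c_{i+1},\dots,c_j$ all have the same slope.

By rigidity $c_{2l}$ and $c_{2l+1}$ have distinct slopes for every $l$, so
$(i,j)=(2l-1,2l)$ for some $l$. Since all cusp vertices lie over one
point, $v_{2l-1}+v_{2l}=0$. Hence $F$ is orientable by
Lemma~\ref{orient}.
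\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Each $H_i$ is a regular neighborhood of a circle meeting $K$ in one point.
So any spanning surface $F$ can be isotoped to meet each $H_i$ in a
cancelling disk and meridian disks, with $h$ a Morse function on the rest.
Levels $0$ and $1$ are then low and high by Lemma~\ref{disks}(i).
Lemma~\ref{lower} gives $\beta_1(F)\ge d(w)-2$, and this bound is attained
by Lemma~\ref{upper}. By the same two lemmas, it is attained by a
nonorientable surface iff some geodesic is not rigid. If it is not so
attained, adding a crosscap to a minimal surface shows that
$C(K)=d(w)-1$.
\end{proof}

\begin{cor}\label{two}
A nontrivial knot $K(w)$ has crosscap number two iff $d(w)=4$ and the edge
types of some geodesic, read in one direction or the other, are
\begin{enumerate}
\item[(i)] $(2,1,1,2)$, $(2,1,2,4)$ or $(4,2,2,4)$; or
\item[(ii)] $(2,2,3,4)$, $(2,2,4,4)$, or $(2,2,2,2)$ with equal vectors on
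the two middle edges.
\end{enumerate}
\end{cor}

\begin{proof}
Rigid paths have even length, so $C(K)=2$ iff there is a nonrigid geodesic
of length four. Its first and last edges are not of type (E3), and by
parity of slopes its three inner vertices are not all pairs. Listing the
remaining possibilities gives (i) and (ii).
\end{proof}

In (i) the surface consists of two Moebius bands joined by a monotone
band, so these are knots of the form $K(t_0^*,t_1^*,R)$. In (ii) the
segments of the two middle edges have a single slope, so $K$ lies in a
solid torus of the form $(\text{annulus})\times I$. This is the origin of
the torus, 2-bridge and satellite alternatives in \cite{RV1}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Apply the proof of Lemma~\ref{lower} to a Seifert surface $F$ of least
genus. Moves of types (a) and (c) do not occur, so Case (B) holds at both
ends, and the counted saddles give a chain of at most $2g(K)$ segments
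from $\LL_0$ to $\LL_1$. Orient the levels by means of $F$, compatibly
with $\alpha$. The sum of $[\xi(\alpha)]$ and the homology classes of the
level circles is then independent of the level. Evaluating it at $a$ and
$b$ shows that it equals $Q$. By the last sentence of Lemma~\ref{moves},
each segment of the chain projects into a line through $Q$.

Conversely, take a shortest chain of this kind. Its first segment is not
horizontal and its last is not vertical, so it begins and ends over $Q$.
Start with a cancelling disk and use Lemma~\ref{realize}. Create a circle
at each step away from $Q$, and at each step towards $Q$ absorb the most
recently created circle still present, which is adjacent to the arc. Close
with a cancelling disk. The surface is paired, it is orientable by
Lemma~\ref{orient}, and its first Betti number is the number of segments.
\end{proof}

\section{Bounds on the slopes}\label{bounds}

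In this section $w$ is a word of length $L$, and $n=d(w)-2$.

\begin{lem}\label{length}
We have $n\le L$.
\end{lem}

\begin{proof}
The word $w$ describes a chain of $L+1$ unit squares in $X$, the first and
last having $\xi_0$ and $\xi_1$ as lower left corners. Each square has
exactly one corner over $Q+2\Z^2$. For adjacent squares these corners
coincide or are the ends of a double segment. The first lies in $\LL_0$
and the last in $\LL_1$. Adding an edge (E2) at each end gives a path of
length at most $L+2$.
\end{proof}

Fix a geodesic, nonrigid if possible, and a surface $F_0$ given for it by
Lemma~\ref{upper}, nonorientable if the geodesic is nonrigid. Identify
$T_1$ with $T$, and put $V=V_1$ and $t=K\cap V$. Let $m_1\subset T$ be a
vertical circle missing $\kappa$, bounding a disk $D_1$ in
$H_1\setminus K$. Let $\mathcal F$ be the set of spanning surfaces
homeomorphic to $F_0$ which meet $H_1$ in a cancelling disk missing $D_1$,
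possibly together with $D_1$. It contains $F_0$, up to isotopy.

For $F\in\mathcal F$ put $G=F\cap V$ and $\Gamma=F\cap T$, so that
$\Gamma$ is an arc $\alpha$ or $\alpha\cup m_1$. Choose $F\in\mathcal F$
and a meridian disk $D$ of $V$ missing $K$, with boundary $m_0$, in
general position and such that
$$(|m_0\cap\Gamma|,\ |m_0\cap m_1|,\ |D\cap G|)$$
is lexicographically least. Then $m_0$ and $m_1$ are in minimal position
in $T\setminus K$, since pushing $m_0$ across a bigon would not increase
$|m_0\cap\Gamma|$.

By Theorem~\ref{thm1}, $F$ minimizes $\beta_1$, so it is incompressible. A
circle of $D\cap G$ innermost in $D$ could thus be removed by exchanging
disks, without leaving $\mathcal F$. So $D\cap G$ consists of arcs. None
of them cuts off from $G$ a disk not containing $t$. Indeed, surgery of
$D$ along an outermost such disk would yield a meridian disk meeting
$\Gamma$ in fewer points.

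Call two of these arcs \emph{parallel} if they cobound a rectangle in $G$
whose other two sides lie in $\Gamma$. There are at most $J=3n+3$ classes
of parallel arcs. To see this, cut $G$ along one arc from each of the $j$
classes. A piece with $i$ cutting arcs in its boundary has
$\iota\le -i/6$, except that the piece containing $t$ has
$\iota\le 1-i/6$. Hence $-n\le\chi(G)\le 1-j/3$.

The first part of the next lemma is a relative of the familiar principle
that two arcs cannot be parallel in both of two surfaces (cf.\
\cite{Go}).

\begin{lem}\label{arcs}
\begin{enumerate}
\item[(i)] Among three parallel arcs, none separates the other two in $D$.
\item[(ii)] No arc of $D\cap G$ has both ends on one component of
$m_0\setminus m_1$.
\item[(iii)] Each component of $m_0\setminus m_1$ meets $\alpha$ in at
most $2J$ points.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For parallel arcs $\eta,\eta'$, let $M(\eta,\eta')$ be the sum modulo
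two of the rectangle $R$ between them in $G$ and the region between them
in $D$. Its boundary lies in $T$, and its class in $H_1(T;\Z/2)$ dies in
$V$, so it is $0$ or $[m_0]$. If one of three parallel arcs separates the
others in $D$, the three chains $M$ add up to zero. So for one pair
$\eta,\eta'$ the class is $0$.

Join the two outer subdisks of $D$ cut off by $\eta$ and $\eta'$ by a copy
of $R$ pushed off $G$. This gives an immersed disk in $V\setminus K$ whose
boundary has class $[m_0]$ modulo two. Its boundary meets $\Gamma$ in
fewer points than $m_0$ does, because the four endpoints of $\eta,\eta'$
are replaced by at most two points. Its only singularities are disjoint
double arcs, along which the outer subdisks cross the copy of $R$. The
preimage of a double arc cuts the disk into three pieces, and one of the
two ways of cutting and pasting along it reassembles them into a single
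disk. Doing this for each double arc changes neither the class of the
boundary modulo two nor its intersection with $\Gamma$. We obtain a
meridian disk contradicting the choice of $D$.

(ii) Otherwise some arc $\eta$ cuts off an outermost subdisk of $D$
disjoint from $m_1$. Boundary compress $G$ along it. The new surface $G'$
has $\chi(G')=\chi(G)+1$, and $\alpha$ is replaced by an arc $\alpha'$ and
at most one circle $c$, all disjoint from $m_1$. Cap $G'$ off in $H_1$
with a cancelling disk for $\alpha'$, with a disk bounded by $c$ if $c$
exists, and with $D_1$ if $m_1\subset\Gamma$.

If $c$ does not exist, the result is a spanning surface with smaller
$\beta_1$ than $F$, which is impossible. So $c$ exists, and the result has
Euler characteristic $\chi(F)+2$. By minimality of $\beta_1(F)$, it has a
sphere component. The part of this sphere in $G'$ is a disk bounded by $c$
or an annulus bounded by $c\cup m_1$. In the first case $\eta$ cuts off
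from $G$ a disk not containing $t$, which was excluded. In the second case
the other component is homeomorphic to $F$, belongs to $\mathcal F$, and
meets $m_0$ in fewer points. This is a contradiction.

(iii) By (ii), the points of $\alpha$ on a component $\delta$ of
$m_0\setminus m_1$ are ends of distinct arcs, whose other ends lie outside
$\delta$. Of any three such arcs, one separates the other two in $D$. By
(i), at most two belong to each class.
\end{proof}

A dot will denote the algebraic intersection number.

\begin{lem}\label{width}
If $\sigma$ is a subarc of $m_0$ then $|\sigma\cdot m_1|=O(L)$. If $\tau$
is a subarc of $\Gamma$ then $|\tau\cdot m_0|=O(L^2)$.
\end{lem}

\begin{proof}
Let $\lambda$ be the maximum of $|\sigma\cdot m_1|$ and
$|\sigma'\cdot m_0|$ over subarcs $\sigma\subset m_0$ and
$\sigma'\subset m_1$. By Lemma~\ref{disks}(i), $m_0$ is isotopic in
$T\setminus K$ to $\phi(\mu_0)$, where $\phi$ drags $q$ along $z$. The map
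$\phi$ is a product of $L$ maps, each dragging $q$ once around a
horizontal or vertical circle. So $\phi$ and $\phi^{-1}$ lift to maps of
$\R^2$ moving each point a distance $O(L)$. The analogue of $\lambda$ for
$\phi(\mu_0)$ and $m_1$ is therefore $O(L)$. Removing a bigon deletes two
points of opposite signs which are consecutive on both curves, and does
not increase this quantity. As minimal position is unique up to isotopy,
$\lambda=O(L)$.

It remains to treat subarcs of $\alpha$. Since $m_0\cdot m_1=\pm1$, some
component $\delta$ of $m_0\setminus m_1$ joins the two sides of $m_1$.
Cutting $T$ along $m_1\cup\delta$ gives a rectangle, which the rest of
$m_0$ cuts into regions. Number the regions by integers which jump by
$\pm1$ across $m_0$, according to the sign of the crossing. Every region
meets one of the two sides coming from $m_1$, and a region along $\delta$
meets both. So the numbers differ by at most $2\lambda$. The arc $\alpha$
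misses $m_1$ and crosses $\delta$ at most $2J$ times, by
Lemma~\ref{arcs}(iii). Thus $|\tau\cdot m_0|\le(2J+1)(2\lambda+1)$ for
$\tau\subset\alpha$, and this is $O(L^2)$ by Lemma~\ref{length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We split the argument into two parts.

{\bf Part (A):} \ {\it The bound on the size.}

Order the arcs of $D\cap G$ as $\eta_1,\dots,\eta_N$, each being outermost
in $D$ once the earlier ones are removed, and boundary compress $G$ along
them in turn. This isotopes $F$ so that, in a collar of $T$ in $V$ on
which $z$ is constant, $h|F$ has $N$ saddles. Reading downwards, the
levels are systems $\Gamma=\Gamma^0,\Gamma^1,\dots,\Gamma^N$. Here
$\Gamma^0$ is high, and $\Gamma^N$ is low because it misses $m_0$.

The components of $\Gamma^i$ correspond to the boundary components of $G$
cut along $\eta_1,\dots,\eta_i$. In this correspondence each copy of an
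arc $\eta_j$ is replaced by a subarc of $m_0$, pushed off $m_0$. A
rectangle between parallel arcs becomes a disk in $V\setminus K$, so its
boundary is inessential or horizontal. The other pieces contain at most
$2J$ copies of arcs in all. Hence every other component of $\Gamma^i$
consists of at most $2J$ subarcs of $m_0$ and at most $2J+1$ subarcs of
$\Gamma$. By Lemmas~\ref{length} and \ref{width}, its intersection numbers
with $m_0$ and $m_1$ are $O(L^3)$.

Intersection numbers with $m_1$ and $m_0$ are, up to sign, the coordinates
on $H_1(T)=\Z^2$. So the slopes of the circles of all the $\Gamma^i$, and
the differences $[\xi]-[\xi']$ between the cusps of their arcs, have
coordinates $O(L^3)$. Lemma~\ref{lower} now gives a path of size $O(L^3)$
and length at most $\beta_1(F)+2=d(w)$. It is a geodesic, and it is not
rigid if $F_0$ is nonorientable.

{\bf Part (B):} \ {\it The algorithm.}

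Let $u$ be the commutator generating the stabilizer of $\xi_0$ in $\pi$.
Then $\LL_0=\langle x,u\rangle\xi_0$ and
$\LL_1=w\langle y,u\rangle\xi_0$. For a primitive vector $v$, the far ends
of the segments with vector $v$ at a cusp $g\xi_0$ are the cusps
$gu^jg_v\xi_0$, $j\in\Z$. Here $g_v$ is a word of length $O(|v|)$, read
off from the grid lines crossed by one such segment. The same holds for
double segments, with one word for each of the two sides.

Form a finite directed graph with one node standing for the cusps and one
node for each slope within the bound of Part (A). Give it edges of weight
one imitating (E1)--(E4) for all vectors within the bound, labelled by the
words above, and by the empty word for (E4). All further edges have weight
zero. Put loops labelled $u^{\pm1}$ at every node. Add an initial node,
with loops $x^{\pm1},u^{\pm1}$ and an unlabelled edge to the horizontal
slope. Add a terminal node, with loops $y^{\pm1},u^{\pm1}$ and an
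unlabelled edge from the vertical slope. Paths from $A_0$ to $A_1$ within
the bound correspond to walks from the initial to the terminal node whose
label equals $w$ in $\pi$, and length corresponds to weight.

Failure of rigidity is witnessed by one edge or by two consecutive edges.
We can therefore detect it by storing in each node the vector of the last
edge and a flag. The resulting graph has size polynomial in $L$.

To find the least weights we use a weighted form of the saturation
procedure of M. Benois \cite{Be}. Subdivide the edges so that labels have
at most one letter, and append to each copy of the terminal node a path of
weight zero spelling $w^{-1}$. We seek walks whose label is trivial in the
free group. These are generated from empty walks and unlabelled edges by
two operations: concatenation, and enclosure between two edges with
mutually inverse labels. By Lemma~\ref{length} only weights up to $L+2$
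matter, so there are polynomially many triples (initial node, final node,
weight). Applying the two operations until no new triple appears finds all
triples realized by such walks in polynomial time.

By Part (A), this determines $d(w)$ and decides whether there is a
nonrigid geodesic. Theorem~\ref{thm1} then gives $C(K)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge
position}, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{Be} M. Benois, \emph{Parties rationnelles du groupe libre},
C. R. Acad. Sci. Paris S\'er. A \textbf{269} (1969), 1188--1190.

\bibitem{BW} G. E. Bredon and J. W. Wood, \emph{Non-orientable surfaces in
orientable 3-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{BO} B. A. Burton and M. Ozlen, \emph{Computing the crosscap
number of a knot using integer programming and normal surfaces},
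arXiv:1107.2382.

\bibitem{CK} D. H. Choi and K. H. Ko, \emph{Parameterizations of 1-bridge
torus knots}, J. Knot Theory Ramifications \textbf{12} (2003), 463--491.

\bibitem{Cl} B. E. Clark, \emph{Crosscaps and knots}, Internat. J. Math.
Math. Sci. \textbf{1} (1978), 113--124.

\bibitem{EMR} M. Eudave-Mu\~noz, F. Manjarrez-Guti\'errez and
E. Ram\'{\i}rez-Losada, \emph{Classification of genus two knots which
admit a $(1,1)$-decomposition}, arXiv:1603.08418.

\bibitem{FH} W. Floyd and A. Hatcher, \emph{The space of incompressible
surfaces in a 2-bridge link complement}, Trans. Amer. Math. Soc.
\textbf{305} (1988), 575--599.

\bibitem{GMM} H. Goda, H. Matsuda and T. Morifuji, \emph{Knot Floer
homology of $(1,1)$-knots}, Geom. Dedicata \textbf{112} (2005), 197--214.

\bibitem{Go} C. McA. Gordon, \emph{Boundary slopes of punctured tori in
3-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

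\bibitem{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in
2-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{HiT} M. Hirasawa and M. Teragaito, \emph{Crosscap numbers of
2-bridge knots}, Topology \textbf{45} (2006), 513--530.

\bibitem{JRST} W. Jaco, J. H. Rubinstein, J. Spreer and S. Tillmann,
\emph{Slope norm and an algorithm to compute the crosscap number}, Algebr.
Geom. Topol. \textbf{24} (2024), 4307--4351.

\bibitem{Ma} H. Matsuda, \emph{Genus one knots which admit
$(1,1)$-decompositions}, Proc. Amer. Math. Soc. \textbf{130} (2002),
2155--2163.

\bibitem{RV1} E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez,
\emph{Crosscap number two knots in $S^3$ with $(1,1)$ decompositions},
arXiv:math/0511005.

\bibitem{RV2} E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez,
\emph{Hyperbolic $(1,2)$-knots in $S^3$ with crosscap number two and
tunnel number one}, arXiv:0812.3086.

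\bibitem{Te} M. Teragaito, \emph{Crosscap numbers of torus knots},
Topology Appl. \textbf{138} (2004), 219--238.

\end{thebibliography}

\end{document}
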